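\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{STRONG COULOMB REPULSION LOCALIZES TWO ELECTRONS\\ IN TWO DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two electrons with repulsion $U/|r|$ are studied on a square lattice with
arbitrarily weak disorder. It is proved that for large $U$ all states with
energy above any fixed multiple of $\sqrt U$ are dynamically localized. This
range contains the whole window where a transition of 3D Anderson type was
predicted, so the window closes at strong coupling. If the one-electron model
satisfies the standard localization bound, the result extends to the entire
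spectrum. The mechanism is the electric field that each electron exerts on
the other. The case of $U$ comparable to the hopping remains open.
\end{abstract}

\section{Introduction}

According to the scaling theory \cite{aalr}, any disorder localizes a single
electron in two dimensions (2D). The metallic behavior observed by Kravchenko
{\it et al.} \cite{krav} therefore raised the question of what the Coulomb
interaction changes. The smallest system in which it can be asked has two
electrons. After the studies of pairs with short range interaction
\cite{tip}, Shepelyansky \cite{sh1,sh2} argued that a Coulomb pair delocalizes
as in the 3D Anderson model when
\begin{equation}\label{window}
r_L<r_s<r_L^{4/3}.
\end{equation}
Here $r_s$ is the ratio of Coulomb to Fermi energy, and $r_L$ is its value at
one electron per localization area. The evidence was a golden rule estimate
and level statistics on lattices of side up to 24 (see also \cite{cuevas}),
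both aimed at an interaction comparable to the hopping. For a contact
interaction, later numerics traced similar claims to finite size effects
\cite{orso}.

The rigorous theory of several particles began with Chulaevsky and Suhov
\cite{cs} and Aizenman and Warzel \cite{aw}. The published results known to
me need strong disorder, weak interaction or low energy, and also a rapidly
decaying interaction. Fauser and Warzel \cite{fw} allow a large inverse
power, but not $1/r$. For one electron, a recent preprint \cite{oai} proves
pure point spectrum in 2D at every disorder. It asserts no bound uniform in
energy and no dynamical localization, and is not used here.

This paper treats the exact Coulomb law at weak disorder and strong coupling,
where (\ref{window}) predicts the widest metallic window. We prove that the
pair is localized there. Some of the physical ingredients are known. A static
field makes a 2D lattice quasi one-dimensional \cite{kol}, a strong repulsion
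freezes the size of a pair on a chain \cite{selva}, and Stark localization on
a clean chain survives interactions \cite{stark}. The proof uses multiscale
analysis \cite{msa}, with interacting and nearly noninteracting regions
separated as in \cite{cs}.

\section{Analytical estimates}

We take the hopping as the unit of energy and write $T$ for the adjacency
operator of a lattice. The site energies $\omega_a$, $a\in\Z^2$, are
independent and uniform in $[-W/2,W/2]$, with $W>0$. The Hamiltonians of one
and two electrons are
\[
h=-T+\omega,\qquad H=h\otimes1+1\otimes h+u(r).
\]
Here $H$ acts on functions of $x=(x_1,x_2)\in\Z^4$, $r=r(x)=x_1-x_2$, and
$u(r)=U/|r|$ for $r\ne0$. We set $u(0)=2U$; the triplet sector studied in
\cite{sh2} does not depend on this value. For lattice vectors, $|\cdot|$ is
the Euclidean norm and $\|\cdot\|$ the maximum norm.

The following heuristic explains the result. Let $l_1$ be the one-electron
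localization length and $R$ the distance between the electrons. The window
(\ref{window}) means $l_1\lesssim R\lesssim l_1(Ul_1)^{1/3}$, where the
dipole coupling $\kappa=U/R^3$ mixes the one-electron orbitals. That estimate
uses orbitals at zero field. But each electron feels the field
$U/R^2=\kappa^{2/3}U^{1/3}$ of its partner. For large $U$ this field is
enormous wherever $\kappa$ is not small, and it blocks the hopping. The only
exception is a pair aligned with a lattice axis, which can slide sideways.
That motion is one-dimensional, so any disorder should stop it.

To state the theorems, let $\Lambda_L(x)=\{z:\|z-x\|\le L\}$. Let $G_\Lambda$
be the Green function at energy $E$ of an operator restricted to a finite set
$\Lambda$, and put
\[
\sigma_L(x)=\sum_{(z,z')}|G_{\Lambda_L(x)}(x,z)|,
\]
where the sum is over bonds from $z\in\Lambda_L(x)$ to
$z'\notin\Lambda_L(x)$. Some of our statements assume one-electron
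localization in the following form.

\medskip
\noindent{\bf (L)} {\it For every $E$ there are arbitrarily large $\ell$ such
that the operator $h$ satisfies $\PP(\sigma_\ell(0)>1/4)\le\ell^{-20}$.}
\medskip

\noindent
This follows from exponential decay of fractional moments of $G$. It thus
holds for large $W$ \cite{am}, and it is expected for all $W$.

Let $Q_I(x,y)$ be the total variation on a set $I$ of the spectral measure of
$H$ between $\delta_x$ and $\delta_y$. It bounds
$|\langle\delta_x,e^{-itH}1_I(H)\delta_y\rangle|$ for all times. Let
$d(x,y)=\min(\|x-y\|,\|x-(y_2,y_1)\|)$.

\begin{theorem}\label{main}
There is an absolute constant $\zeta>0$ with the following properties. Fix
any $W>0$.

(a) For every $\gamma>0$ there is $U_*(W,\gamma)$ such that, for $U\ge U_*$
and $I=(\gamma\sqrt U,\infty)$,
\begin{equation}\label{dl}
\EE\,Q_I(x,y)\le C\exp\big(-d(x,y)^\zeta\big)\qquad(x,y\in\Z^4),
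\end{equation}
with $C$ independent of $x,y$.

(b) If (L) holds, there is $U_*(W)$ such that (\ref{dl}) holds for
$U\ge U_*$ with $I=\R$.
\end{theorem}

By the RAGE theorem \cite{book}, (\ref{dl}) gives almost surely pure point
spectrum in $I$, in both spin sectors. It also gives a basis of stretched
exponentially decaying eigenfunctions, and bounds all position moments
uniformly in time for a locally prepared state projected on $I$. The energies
in the window (\ref{window}) satisfy
$E\simeq U/R\gtrsim U^{2/3}l_1^{-4/3}$. For large $U$ they are therefore all
covered by part (a), which has no unproved assumption.

The localized side of (\ref{window}) can be confirmed at every $U\ge1$, with
the predicted exponent $1/3$. Put $\zeta_0=10^{-5}$.

\begin{theorem}\label{far}
Assume (L). There are $c_*$ and $L_*$, depending only on $W$, such that
\begin{equation}\label{goal}
\PP\big(\sigma_L(x)>e^{-L^{1/3}}\big)\le e^{-L^{\zeta_0}}
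\end{equation}
holds for $H$ at every $U\ge1$ and every $E$, whenever
$|r(x)|\ge c_*U^{1/3}$ and $L_*\le L\le|r(x)|/6$.
\end{theorem}

\section{Rigorous results}

We first localize two auxiliary systems on $\Z^2$. They describe one electron
in a field and a pair sliding on two parallel lines:
\[
h_F=h+F\cdot a,\qquad
K=-T+\omega_t+\omega'_{t'}-\tfrac\kappa2(t-t')^2 .
\]
In $K$ the sites are $(t,t')$, $\kappa>0$, and $\omega,\omega'$ are
independent sequences of the same uniform variables. We then prove
(\ref{goal}) for all cubes when $U$ is large, and deduce (\ref{dl}).
Constants $C,c$ and thresholds for large lengths may depend on $W$ and on
parameters explicitly fixed. They do not depend on $E$ or on positions, nor
on $U$ before Section~\ref{last}.

\subsection{Basic bounds}

This subsection applies to all three operators. At fixed $E$ each $G_\Lambda$
exists almost surely, and we extend it by zero outside $\Lambda$. A {\it
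solution} on a set is a function obeying the eigenvalue equation at energy
$E$ at each site of the set. A solution on $\Lambda_L(x)$ satisfies
\begin{equation}\label{poisson}
|f(x)|\le\sigma_L(x)\max_{\|z-x\|=L+1}|f(z)|.
\end{equation}
We call $x$ {\it $L$-bad} if $\sigma_L(x)>1/2$. A site is {\it forbidden} if
its nonrandom potential differs from $E$ by at least $C_0=W+16$. A solution
at a forbidden site $z$ satisfies
\begin{equation}\label{max}
|f(z)|\le\tfrac12\max_{z'\sim z}|f(z')|.
\end{equation}
In particular $\sigma_L(x)\le CL^32^{-L}$ if all of $\Lambda_L(x)$ is
forbidden.

To each site $z$ we can attach a variable $\omega$ that enters the operator
as $\omega N$, with $N\ge0$ diagonal and $N(z)\ge1$. For $H$, the energy at
the position of either electron will do. Spectral averaging \cite{book}
states that, for $\varphi\ge0$,
\begin{equation}\label{sa}
\int d\omega\,\langle\delta_z,\varphi(H_\Lambda)\delta_z\rangle
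\le\int\varphi(\lambda)\,d\lambda ,
\end{equation}
and likewise for $h_F$ and $K$. Summing over $z$ gives the Wegner bound
\begin{equation}\label{wegner}
\PP(\|G_\Lambda\|>A)\le2|\Lambda|/(WA).
\end{equation}
For a cube of $H$, it remains true conditionally on all site energies outside
the square of one chosen electron.

Suppose next that the variables attached to $z$ and $z'$ are uniform on
intervals of length $\delta$, and all others are fixed. Then, as in \cite{aw},
\begin{equation}\label{weak}
\PP(|G_\Lambda(z,z')|>\tau)\le\frac8{\delta\tau},\qquad
\EE|G_\Lambda(z,z')|^{1/2}\le C\delta^{-1/2}.
\end{equation}
Indeed, shift these one or two variables by a common amount $s$.
Diagonalizing $N^{1/2}G_\Lambda N^{1/2}$, with $N$ the sum of their
coefficients, gives $G_\Lambda(z,z')=\sum_jc_j/(s-s_j)$ with real $c_j,s_j$
and $\sum|c_j|\le1$. Boole's identity \cite{book}, applied to the positive and
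negative $c_j$ separately, shows that this exceeds $\tau$ in modulus on a set
of length at most $4/\tau$. Integration over the difference of the variables
gives (\ref{weak}).

\begin{lemma}\label{shell}
Let $L$ be large, $\ell\le L^{1/2}$ and $n=\lfloor L^{1/10}\rfloor$. Let
$\mathcal B$ be the event that $\Lambda_{2L/3}(x)$ contains $n$ $\ell$-bad
sites at mutual distances at least $L^{0.9}/5$. Then
\[
\PP\big(\sigma_L(x)>e^{-L^{1/3}}\big)\le e^{-L^{1/4}}+\PP(\mathcal B).
\]
\end{lemma}

\begin{proof}
Put $b=\lfloor L/8n\rfloor$ and consider the shells
$\big|\,\|z-x\|-4jb\,\big|\le b$, $1\le j\le n$. They lie in
$\Lambda_{2L/3}(x)$ and are at least $L^{0.9}/5$ apart. Outside $\mathcal B$,
some shell $j$ has no $\ell$-bad site. By (\ref{wegner}), except with
probability $e^{-L^{1/4}}$, the Green functions of $\Lambda_L(x)$ and of all
$\Lambda_{4jb}(x)$ have norm at most $A=e^{L^{0.3}}$.

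Let $f=G_{\Lambda_L(x)}(\cdot,y)$ with $y$ on the boundary. Starting from any
$z$ with $\|z-x\|=4jb+1$, we can apply (\ref{poisson}) at scale $\ell$ at
least $L^{0.4}/10$ times within the shell. Hence
$|f(z)|\le A2^{-L^{0.4}/10}$. One more application, on $\Lambda_{4jb}(x)$,
gives $\sigma_L(x)\le CL^6A^22^{-L^{0.4}/10}\le e^{-L^{1/3}}$.
\end{proof}

\subsection{Motion along a strip}

Consider $h_F$ or $K$, with sites $(t,t')$. A set of fixed $t$ is a {\it
slice}. Suppose that every site whose {\it depth} $D=|t'-\alpha t-\beta|$
exceeds $w_0$ is forbidden, where $|\alpha|\le1$, and $\alpha=1$ for $K$. Let
$\ell$ be an integer with
\[
\ell_0:=\lfloor(\ln L)^{1/36}\rfloor\le\ell\le(\ln L)^{1/3},
\]
and put $\varepsilon=\exp(-\ell^{1/3})$. Let $B_t$ be the square of radius
$\ell$ centered at $c_t=(t,\lfloor\alpha t+\beta\rfloor)$. It is a {\it
barrier} if every solution on $B_t$ satisfies
\[
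\max_{\|z-c_t\|\le\ell/2}|f(z)|\le\varepsilon\max_{\|z-c_t\|\le\ell+1}|f(z)|.
\]
Divide $[-W/2,W/2]$ into $\lceil W\ell^5\rceil$ equal {\it cells}. For large
$L$ their length $\delta$ lies between $\ell^{-5}/2$ and $\ell^{-5}$.

\begin{lemma}\label{strip}
Suppose that for each $t$ one can assign a cell to every variable entering
$B_t$, so that $B_t$ is a barrier whenever the variables lie in these cells.
Then for every $p>0$ and $L\ge L(p,W,w_0)$,
\begin{equation}\label{stripbound}
\PP(\sigma_L(x)>1/4)\le L^{-p}\qquad\text{for all }x .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=\Lambda_L(x)$, $w=\lceil\ln^2L\rceil$ and
$S=\Lambda\cap\{D\le2w\}$. By (\ref{wegner}) we may assume
$\|G_\Lambda\|,\|G_S\|\le L^{p+4}$. It suffices to show
$|G_\Lambda(x,y)|\le2L^{-2}$ for each boundary site $y$, except with
probability smaller than any power of $L$.

If $D(x)\ge w$ or $D(y)\ge w$, iteration of (\ref{max}) gives
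$|G_\Lambda(x,y)|\le2^{-\lfloor w/2\rfloor}L^{p+4}$, which is enough.
Otherwise the same bound holds for $G_\Lambda(z,y)$ with
$z\in\Lambda\setminus S$. By the resolvent identity, $G_\Lambda(x,y)$ and
$G_S(x,y)$ then differ by less than $L^{-2}$. Also $|t(y)-t(x)|\ge L-2w$, and
we may assume $t(y)>t(x)$.

Between $t(x)+L/4$ and $t(x)+L/2$ mark slices $10\ell$ apart, forming
$m=\lfloor L^{1/4}\rfloor$ consecutive groups of $\lfloor L^{1/2}\rfloor$
each. Their squares $B_t$ lie in $S$ and involve disjoint sets of variables.
Each has its assigned cells with probability at least
$\lceil W\ell^5\rceil^{-(2\ell+1)^2}\ge L^{-1/4}$. So every group contains
such a square, except with probability at most $m\exp(-L^{1/4}/2)$.

Condition on the cells of all variables, and for $K$ also on the values of
$\omega'$. This fixes barriers at slices $t_1<\dots<t_m$. The remaining
variables are independent and uniform on intervals of length $\delta$, and
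each acts in one slice only.

Let $P_t$ project on slice $t$ of $S$, and let $G_s$ be the Green function of
$S\cap\{t\le s\}$. For $a\le s<b\le s'\le\infty$, the resolvent identity gives
\begin{equation}\label{cut}
\|P_aG_{s'}P_b\|\le\|P_aG_sP_s\|\,\|P_{s+1}G_{s'}P_b\| .
\end{equation}
With $s_0=t(x)-1$ and $s_j=t_j+\ell+1$, it follows that
\[
|G_S(x,y)|\le\|G_S\|\prod_{j=1}^mX_j,\qquad
X_j=\|P_{s_{j-1}+1}G_{s_j}P_{s_j}\|.
\]
Take $f=G_{s_j}(\cdot,e)$ with $e$ in slice $s_j$. At each site of slice
$t_j$, $|f|$ is at most $\varepsilon$ times its maximum over the slices
$|t-t_j|\le\ell+1$. Within distance $\ell/2$ of $c_{t_j}$ this is the barrier
property. Further away the depth is at least $\ell/2-1$, and we apply
(\ref{max}) $\lfloor\ell/4\rfloor$ times.

Using (\ref{cut}) at $s=t_j-1$, we get $X_j\le\varepsilon Y_jZ_j$. Here $Y_j$
and $Z_j$ are sums of at most $Cw^4$ moduli of entries of $G_{t_j-1}$ and
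$G_{s_j}$, with all arguments in slices $t>s_{j-1}$. By (\ref{weak}) and the
Schwarz inequality,
\[
\EE\big[X_j^{1/4}\,\big|\,\text{variables in slices }t\le s_{j-1}\big]
\le C\varepsilon^{1/4}w^4\delta^{-1/2}\le\tfrac12 .
\]
Since $X_j$ depends only on slices $t\le s_j$, we have
$\EE\prod X_j^{1/4}\le2^{-m}$. Thus $\prod X_j\le L^{-p-6}$ except with
probability $L^{(p+6)/4}2^{-m}$.
\end{proof}

For the sliding pair, barriers come from a spectral gap. Let $K_v$ be $K$
with $\omega_t$ replaced by a periodic function $v(t)$ and with $\omega'=0$.
Gap opening is well known for a single channel (see \cite{abd}). Here several
channels have to be closed at once by one weak scalar potential.

\begin{lemma}\label{gap}
For every $\kappa>0$ and $E\in\R$ there is a periodic $v$ with $\max|v|<W/4$
such that $E\notin\operatorname{spec}K_v$.
\end{lemma}

\begin{proof}
In the coordinates $t$ and $s=t'-t$, slice $t$ carries the operator $A+v(t)$,
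where $A=-T-\kappa s^2/2$ on $\ell^2(\Z)$. The spectrum of $A$ is discrete
and bounded above. It is simple by the Wronskian argument. It has arbitrarily
long gaps, because $\|T\|=2$.

Let $q\ge3$ be a period of $v$, and let $K_v(z)$ act on functions with
$f(t+q,s)=zf(t,s)$. For $|z|=1$ it is self-adjoint with discrete spectrum,
and the union of these spectra is $\operatorname{spec}K_v$. The operator
$\Theta=-1-\kappa s^2/2$ has a trace class inverse. Hence
\[
\Delta_q(z,v)=\det\big[(K_v(z)-E)\Theta^{-1}\big]
\]
is holomorphic in $z\ne0$ and in $v$, and vanishes exactly when $E$ is an
eigenvalue of $K_v(z)$. Let $\nu(v)$ count its zeros on $|z|=1$ with
multiplicity, with $\nu=\infty$ if it vanishes identically. The Floquet
decomposition gives
$\Delta_{mq}(z^m,v)=\prod_{\eta^m=1}\Delta_q(\eta z,v)$, so $\nu$ does not
depend on the period chosen. It is finite for generic constant $v$. Choose
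$v$ minimizing $\nu$ among periodic functions with $\max|v|<W/4$, and suppose
that the minimum is positive.

{\it Step 1.} Take an annulus around the unit circle containing no other
zeros. By Rouch\'e's theorem, a small perturbation of $v$ of period $q$
preserves the number of zeros in it. By minimality they all stay on the
circle. In particular, the perturbed $v$ is again a minimizer.

{\it Step 2.} We may assume that $E$ is an eigenvalue of $K_v(1)$. Indeed, at
a root of unity $z$ close to a zero of $\Delta_q$, $K_v(z)$ has an eigenvalue
close to $E$. Add a small constant to $v$ to move it to $E$, and pass to a
period $mq$ with $z^m=1$.

{\it Step 3.} We may assume that this eigenvalue is simple. Choose the origin
of $t$ so that some eigenfunction does not vanish on slice 0. Let $K'$ be the
restriction of $K_v(1)$ to the other slices, and $\Gamma$ the bounded hopping
from slice 0 to them. A small increase of $v(0)$ produces an eigenvalue $E+c$
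with small $c>0$. After subtracting $c$ from $v$, $E$ is again an eigenvalue
of $K_v(1)$, and $E\notin\operatorname{spec}K'$ by discreteness.

Now add $a$ to $v(0)$ and $\tau$ to the other values of $v$. The eigenspace at
$E$ is isomorphic to the kernel of $M(\tau)+a$, where
\[
M(\tau)=A_0-\Gamma^*(K'+\tau-E)^{-1}\Gamma,\qquad A_0=A+v(0)-E .
\]
In a narrow vertical strip $|\operatorname{Re}\tau|<\tau_0$, the last term of
$M$ is holomorphic and bounded by some $b$. It tends to zero as
$\operatorname{Im}\tau\to\infty$. Thanks to the long gaps, there is a contour
around 0 that encloses finitely many eigenvalues of $A_0$ and stays at
distance greater than $b$ from its spectrum. The Riesz projection of $M(\tau)$
for this contour is holomorphic and of constant finite rank.

The discriminant of the enclosed eigenvalues is therefore holomorphic in the
strip. Its limit as $\operatorname{Im}\tau\to\infty$ is nonzero, since $A_0$
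has simple spectrum. So it is nonzero at arbitrarily small real $\tau$. As
$0\in\operatorname{spec}M(0)$, such an $M(\tau)$ has a simple eigenvalue $-a$
near 0. This small perturbation $(\tau,a)$ makes $E$ simple.

{\it Step 4.} The simple eigenvalue continues to an analytic branch
$\lambda(\phi)$ of $K_v(e^{i\phi})$. Complex conjugation shows that it is
even, so $\lambda(\phi)-E$ does not change sign near $\phi=0$. Add to $v$ a
small constant of that sign. Then $\Delta_q$ has no zero on the circle near
$z=1$. By Rouch\'e's theorem it still has a zero near $z=1$, which
contradicts Step 1. The minimum of $\nu$ is thus zero.
\end{proof}

\begin{lemma}\label{barriers}
For every $p$ and large $L$, the bound (\ref{stripbound}) holds

(i) for $K$, uniformly for $(\kappa,E)$ in a compact subset of
$(0,\infty)\times\R$;

(ii) for $h_F$, uniformly in $E$ and $|F|\ge F_0$, for any fixed $F_0>0$.
\end{lemma}

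\begin{proof}
(i) Here $\alpha=1$, $\beta=0$, and $w_0$ is uniform on the compact set. The
gap of Lemma~\ref{gap} persists under small changes of $E$ and $\kappa$,
because $s^2(K_v-E)^{-1}$ is bounded. By compactness there is $g>0$ such
that, for each $(\kappa,E)$, some $v$ gives
$\operatorname{dist}(E,\operatorname{spec}K_v)\ge g$.

Take $\ell=\ell_0$, and assign the cells containing the values $\omega=v$,
$\omega'=0$. On $B_t$, $K$ then agrees with an operator $\tilde K$ on $\Z^2$
satisfying $\|\tilde K-K_v\|\le2\ell^{-5}\le g/2$. The Combes--Thomas estimate
\cite{book} bounds the Green function of $\tilde K$ by $Ce^{-c\|z-z'\|}$,
with $C,c$ depending only on $g$. If $f$ is a solution on $B_t$, then
$(\tilde K-E)(1_{B_t}f)$ is supported next to the boundary of $B_t$. This
gives the barrier inequality with the factor
$C\ell e^{-c\ell/2}\le\varepsilon$.

(ii) Label the axes so that the nonrandom potential is $F_1t+F_2t'$ with
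$|F_1|\le|F_2|$. Then $\alpha=-F_1/F_2$ and $w_0=\sqrt2C_0/F_0$. For a chain
of $2\ell+1$ sites with normalized eigenfunctions $\varphi_j$, put
$\mathcal Q(m,m')=\sum_j|\varphi_j(m)\varphi_j(m')|\le1$. We use two cases in
which, for large $\ell$,
\begin{equation}\label{chain}
\mathcal Q(m,m')\le Ce^{-|m-m'|/\sqrt\ell}.
\end{equation}

The first is a clean chain in a field $\mathcal E$ with
$|\mathcal E|\ge\ell^{-1/2}$. An eigenfunction of energy $e$ obeys
(\ref{max}) wherever $|\mathcal Em-e|\ge4$. Hence
$\mathcal Q\le(2\ell+1)2^{8\sqrt\ell-|m-m'|}$, which with $\mathcal Q\le1$
gives (\ref{chain}).

The second is a chain at zero field with a suitable potential $|v|\le W/4$.
For independent $v(m)$ uniform in $[-W/4,W/4]$, the Kunz--Souillard theorem
\cite{ks,book} states that $\EE\,\mathcal Q(m,m')\le Ce^{-\mu|m-m'|}$ with
$\mu>0$, uniformly in the interval. Some realization therefore has
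$\sum_{m,m'}\mathcal Q(m,m')e^{\mu|m-m'|/2}\le C\ell$, and (\ref{chain})
follows in the same way.

On $B_t$ we form a separable reference operator. Along $t'$ we use the clean
chain in the field $F_2$. If $|F_1|\le\ell_0^{-6}$, we take $\ell=\ell_0$ and
use along $t$ the chain with potential $v$, replacing $F_1t$ by its central
value. Otherwise we take $\ell=\ell_0^{12}$, so that $|F_1|\ge\ell^{-1/2}$,
and use the clean chain in the field $F_1$, with $v=0$.

There is a constant $v_0\in[-W/4,W/4]$ whose addition puts all $(2\ell+1)^2$
eigenvalues at distance at least $W/(5(2\ell+1)^2)$ from $E$. By
(\ref{chain}), the reference Green function then has
$\|G^0\|_*\le C\ell^4$ in the submultiplicative norm
\[
\|M\|_*=\max_z\sum_{z'}|M(z,z')|e^{\|z-z'\|/\sqrt\ell}.
\]
Assign the cells containing $v+v_0$. The true operator differs from the
reference one by a diagonal term of size at most $2\ell^{-5}$. The Neumann
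series gives $\|G_{B_t}\|_*\le C\ell^4$. So the barrier inequality holds with
the factor $C\ell^5e^{-\sqrt\ell/2}\le\varepsilon$.
\end{proof}

\subsection{One electron in a field}

\begin{proposition}\label{one}
Fix $F_0>0$. For large $L$, all $E$ and $x$, and all $|F|\ge F_0$, the
operator $h_F$ satisfies
\begin{equation}\label{onebound}
\PP\big(\sigma_L(x)>e^{-L^{1/3}}\big)\le2e^{-L^{1/10}}.
\end{equation}
Under (L) this holds for all $F$, with a threshold depending only on $W$.
\end{proposition}

\begin{proof}
Suppose that at some large scale $\ell$ every site is $\ell$-bad with
probability at most $2\ell^{-20}$. For $\ell^2\le L\le\ell^4$, the sites in
the event $\mathcal B$ of Lemma~\ref{shell} have disjoint squares. So
$\PP(\mathcal B)\le(9L^2\cdot2L^{-5})^n$, and (\ref{onebound}) follows. The
supposition now holds at scale $\ell^2$, and by induction (\ref{onebound})
holds for all $L\ge\ell^2$. For $|F|\ge F_0$, Lemma~\ref{barriers}(ii)
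supplies the first scale.

Now assume (L). Suppose that $\PP(\sigma_\ell>1/4)\le\ell^{-20}$ for $h$ at a
large scale $\ell$. By (\ref{wegner}), $\|G\|\le\ell^{23}$ except with
probability $\ell^{-20}$. A diagonal perturbation of size $\ell^{-50}$ then
changes $\sigma_\ell$ by at most $C\ell^{-3}$, so the perturbed operator has
$\PP(\sigma_\ell>1/2)\le2\ell^{-20}$.

Apply this first to small changes of $E$ at $F=0$. The induction above and a
finite cover of $[-C_0,C_0]$ give (\ref{onebound}) at $F=0$ uniformly in $E$;
for $|E|\ge C_0$ all sites are forbidden. Then fix one large $\ell$ for all
energies. On $\Lambda_\ell(x)$ a field $|F|\le\ell^{-51}/2$ is a shift of
energy plus a perturbation of size at most $\ell^{-50}$, so the induction
starts again. Larger fields are covered by the first part.
\end{proof}

\subsection{Two electrons: cubes that need no induction}

From now on the operator is $H$ and $U\ge1$. We assume either (L), or
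$E\ge\gamma\sqrt U\ge2C_0$ with $\gamma$ fixed. A cube of radius $L$ is {\it
regular} if it is of one of three types:
\begin{itemize}
\item {\it forbidden}: all its sites are forbidden;
\item {\it weak}: $U/|r|^3\le L^{-20}$ at all its sites;
\item {\it steep}: $u$ changes by at least $L^{20}$ across each of its bonds.
\end{itemize}

\begin{proposition}\label{reg}
For large $L$, the center of a regular cube of radius $L$ is $L$-bad with
probability at most $e^{-L^{1/21}}$.
\end{proposition}

\begin{proof}
A forbidden cube is covered by (\ref{max}), so assume that the cube is not
forbidden. Put $\ell=\lfloor\sqrt L\rfloor$ and $A=L^8$. Call a site $z$ of
$\Lambda_{2L/3}(x)$ {\it resonant} if
\[
\|G_{\Lambda_\ell(z)}\|>A\quad\text{or}\quad
|\omega_{z_1}+\omega_{z_2}+u(r(z))-E|<1/A .
\]
By (\ref{wegner}) this has probability at most $CL^{-6}$, conditionally on
all variables outside the square of radius $\ell$ around $z_1$, or around
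$z_2$. We claim that, outside an event of probability
$CL^5e^{-\ell^{1/10}}$, every $\ell$-bad site is resonant.

{\it Steep cube.} Let $z$ be nonresonant and
$f=G_{\Lambda_\ell(z)}(\cdot,y)$, with $y$ on the boundary. At a site other
than $y$ where $|u-E|\ge L^{20}/2$, the equation gives $|f|\le20AL^{-20}$.
Either $z$ is such a site, or all its neighbors are. In the second case the
equation at $z$ gives $|f(z)|\le160A^2L^{-20}$. In both cases
$\sigma_\ell(z)\le C\ell^3L^{-4}<1/2$.

{\it Weak cube.} Here $|r|\ge L^{20/3}$, so the squares of the two electrons
are disjoint. On $\Lambda_\ell(z)$, Taylor's formula gives
\[
H=h_F\otimes1+1\otimes h_{-F}+\text{const}+O(L^{-19}),\qquad
F=\nabla u(r(z)).
\]
Proposition~\ref{one} applies to this field. Under (L) that is immediate.
Otherwise a site that is not forbidden has $u\ge E/2$, hence
$U/|r|^2\ge\gamma^2/4$, and so $|F|\ge\gamma^2/16$ throughout the cube.

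Let $G^0$ be the Green function without the error term. Expand it in the
eigenfunctions of the first factor, with eigenvalues $e_j$. The Schwarz
inequality gives
\[
|G^0(z,y)|\le\max_j|g(z_2,y_2;E-\text{const}-e_j)|,
\]
where $g$ is the Green function of the second factor. The $e_j$ are
independent of that factor. By (\ref{onebound}), the right side is at most
$e^{-\ell^{1/3}}$ for all $y_2$ on the boundary of its square, except with
probability $C\ell^2e^{-\ell^{1/10}}$. Do the same with the electrons
exchanged, and take the union over $z$. For nonresonant $z$ we have
$\|G-G^0\|\le CA^2L^{-19}$. Hence
$\sigma_\ell(z)\le C\ell^3(e^{-\ell^{1/3}}+L^{-3})<1/2$, proving the claim.

It remains to bound the probability of $n$ resonant sites at mutual distances
at least $L^{0.9}/5>4\ell$. From these we select
$m=\lfloor\sqrt n/2\rfloor$ sites in order, each having an electron whose
square is disjoint from all squares of the earlier sites. This is possible:
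after $j$ choices, an unsuitable site is within $2\ell$ of one of $(2j)^2$
configurations, so at most $4j^2<n$ sites are unsuitable. By successive
conditioning, a given such sequence is resonant with probability at most
$(CL^{-6})^m$. There are at most $(81L^4)^m$ sequences. Lemma~\ref{shell}
completes the proof.
\end{proof}

The other cubes are confined to a small set of relative positions. This
replaces the finite range of the interaction in \cite{cs}.

\begin{lemma}\label{geom}
Let $\ell$ be large, let $\Lambda_\ell(z)$ be not regular, and suppose that
$R=|r(z)|>\ell^{41}$. Then
\begin{equation}\label{core}
\ell^{-20}/8<U/R^3<16\ell^{20},\qquad\min_i|r_i(z)|\le70\ell^{40}.
\end{equation}
Moreover $E>0$, and $r(z)$ is within $\ell^{41}$ of one of the points
$(\pm U/E,0)$, $(0,\pm U/E)$.
\end{lemma}

\begin{proof}
In the cube, $R/2\le|r|\le2R$. The cube is not weak, so
$U/R^3>\ell^{-20}/8$. If $r'$ is obtained from $r$ by raising $r_i$ by one,
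and neither vanishes, then
\begin{equation}\label{hop}
|u(r')-u(r)|=\frac{U\,|2r_i+1|}{|r|\,|r'|\,(|r|+|r'|)} .
\end{equation}
The cube is not steep, so some bond has $U|2r_i+1|/(16R^3)<\ell^{20}$. Since
$|2r_i+1|\ge1$, this gives the rest of (\ref{core}).

Finally, some site has $|u-E|<C_0$. There
$u\ge R^2\ell^{-20}/16\ge2C_0$, so $E\ge u/2>0$ and
\[
\big|\,|r|-U/E\,\big|\le2C_0|r|^2/U\le64C_0\ell^{20}/R\le1 .
\]
Thus $|R-U/E|\le3\ell+1$. Together with (\ref{core}) this locates $r(z)$.
\end{proof}

\subsection{Two electrons: all scales}

\begin{lemma}\label{step}
Let $L$ be large and $L^{1/2500}\le\ell\le L^{1/50}$. Suppose that each $z$
with $\Lambda_\ell(z)\subset\Lambda_L(x)$ is $\ell$-bad with probability at
most $L^{-5}$. Then (\ref{goal}) holds.
\end{lemma}

\begin{proof}
By Proposition~\ref{reg}, except with probability $81L^4e^{-\ell^{1/21}}$, no
regular subcube of radius $\ell$ has an $\ell$-bad center. The $n$ sites in
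$\mathcal B$ then have cubes that are not regular. By Lemma~\ref{geom}, their
relative coordinates lie within $\ell^{41}$ of the origin or of four other
fixed points.

We select $m=\lfloor n/20\rfloor$ of them whose cubes involve disjoint sets
of variables. After $j$ choices, an unsuitable site has one of its two
electrons within $2\ell$ of one of $2j$ positions. It therefore lies in one
of $20j$ sets of diameter at most $3\ell^{41}<L^{0.9}/5$. So at most $20j<n$
sites are unsuitable, and the selection is possible. By independence,
\[
\PP(\mathcal B)\le81L^4e^{-\ell^{1/21}}+(81L^4\cdot L^{-5})^m .
\]
Since $\ell^{1/21}\ge L^{1/52500}$, Lemma~\ref{shell} gives (\ref{goal}).
\end{proof}

Fix a large $L_0$, independent of $U$ and $E$, and put $L_{k+1}=L_k^{50}$.
Consider the bound
\begin{equation}\label{ind}
\PP(x\text{ is }L_k\text{-bad})\le L_k^{-12500}.
\end{equation}
Let $L_{k+1}\le L\le L_{k+2}$. If (\ref{ind}) holds for all subcubes of
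radius $L_k$ of $\Lambda_L(x)$, then Lemma~\ref{step} gives (\ref{goal}). At
$L=L_{k+1}$ this implies (\ref{ind}) at the next scale.

Call a cube {\it plain} if all its subcubes of radius $L_0$ are regular.
Subcubes of plain cubes are plain. By Proposition~\ref{reg} and induction,
plain cubes satisfy (\ref{ind}) for all $k$, and (\ref{goal}) for all
$L\ge L_1$.

\begin{proof}[Proof of Theorem~\ref{far}]
Take $c_*=2L_0^{20/3}$ and $L_*=L_1$. In $\Lambda_L(x)$ we have
$|r|\ge|r(x)|/2$. All subcubes of radius $L_0$ are then weak, so the cube is
plain.
\end{proof}

\begin{proposition}\label{all}
There are $k$ and $U_*$ such that, for $U\ge U_*$, (\ref{goal}) holds for all
$x$, all $L\ge L_{k+1}$ and all energies under consideration.
\end{proposition}

\begin{proof}
It suffices to prove (\ref{ind}) at one scale $L=L_k$ for cubes
$\Lambda=\Lambda_L(x)$ that are not plain. Such a cube contains a subcube
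$\Lambda_{L_0}(z)$ that is not regular. If $|r(z)|\le L_0^{41}$, then by
(\ref{hop}) and $u(0)=2U$ this subcube would be steep for large $U$. So
Lemma~\ref{geom} applies.

After labeling the axes, the subcube contains a site that is not forbidden,
with relative coordinate $(\rho,\rho')$, where $|\rho'|\le L_0^{41}$ and
$|\rho|$ is of order $U^{1/3}$. Put
\[
\kappa=U/|\rho|^3,\qquad E'=E-U/|\rho| .
\]
For large $U$, (\ref{core}) and $|u(\rho,\rho')-E|<C_0$ give
\[
L_0^{-20}/9\le\kappa\le17L_0^{20},\qquad|E'|\le C_0+9L_0^{102}+1 .
\]
This compact set does not depend on $k$, $U$ or $E$. Choose $k$ so large that
Lemma~\ref{barriers}(i) applies to it at $L=L_k$ with $p=12501$.

Now let $U\to\infty$ with $L$ fixed. The following limits are uniform in $E$
and in the cube. On $\Lambda'=\Lambda\cap\{r_1=\rho\}$,
\[
u(r)-E=-\kappa r_2^2/2-E'+o(1),
\]
while $|u-E|\ge\kappa|\rho|/2-O(1)\to\infty$ on $\Lambda\setminus\Lambda'$.
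No bond along the first axis lies within $\Lambda'$. Hence
$H_{\Lambda'}-E=M+o(1)$, where $M$ is a direct sum of at most $2L+1$
operators $K-E'$ on squares of radius $L$. In each summand the electrons move
on two different lattice lines, so $\omega$ and $\omega'$ are independent.

By (\ref{wegner}), $\|M^{-1}\|\le L^{12510}$ except with probability
$CL^{-12507}$. On this event the Schur complement formula gives
$\|G_\Lambda-M^{-1}\oplus0\|\to0$ uniformly. If $x\notin\Lambda'$, then
$\sigma_L(x)\to0$. If $x\in\Lambda'$, then $\sigma_L(x)$ differs by $o(1)$
from the same quantity for $K$, which exceeds $1/4$ with probability at most
$L^{-12501}$. This proves (\ref{ind}) for large $U$.
\end{proof}

\subsection{Dynamical localization}\label{last}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $U\ge U_*$, with $\gamma\sqrt{U_*}\ge2C_0$ in case (a). Replace $I$ by
its intersection with a bounded open interval containing
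$[-8-W,2U+8+W]$, which changes no spectral measure. Take a cube $\Lambda$
centered at the origin, of radius at least $2\max(\|x\|,\|y\|)$.

For $z\in\Lambda$ put $L=\lfloor\|y-z\|/3\rfloor$, so that
$\Lambda_L(y)\subset\Lambda$. For large $L$, (\ref{poisson}), (\ref{weak})
and Proposition~\ref{all} give $|G_\Lambda(y,z)|\le e^{-L^{1/3}/2}$, except
with probability $Ce^{-L^{\zeta_0}}$. By (\ref{weak}) and the Schwarz
inequality, for all $z$,
\begin{equation}\label{fm}
\EE|G_\Lambda(y,z)|^{1/4}\le Ce^{-c\|y-z\|^{\zeta_0}}\qquad(E\in I).
\end{equation}

The passage to (\ref{dl}) follows \cite{aw}. For two particles, $d(x,y)$
equals the Hausdorff distance between the sets of occupied sites. Exchanging
$x$ and $y$ if necessary, we find a site $a$ occupied in $x$ at distance at
least $d(x,y)$ from both $y_1$ and $y_2$. Let $N_a$ be its occupation number.
Let $\hat H$ be $H_\Lambda$ with $\omega_a$ replaced by an independent copy
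$\hat\omega_a$, and let $\hat G$ be its Green function.

By (\ref{sa}), almost surely no eigenfunction $\psi$ of $H_\Lambda$ with
$\psi(x)\ne0$ has its eigenvalue $\lambda$ in the spectrum of $\hat H$. For
such $\psi$ we have $\psi=(\hat\omega_a-\omega_a)\hat G(\lambda)N_a\psi$, and
hence
\[
|\psi(y)|^{1/4}\le(2W)^{1/4}\sum_{z:\,N_a(z)\ge1}
|\hat G(y,z;\lambda)|^{1/4}|\psi(z)|^{1/4}.
\]
Let $Q^\Lambda$ be the analogue of $Q_I(x,y)$ for $H_\Lambda$. Summing over an
orthonormal basis of eigenfunctions with $\lambda\in I$, the Schwarz and
H\"older inequalities give
\[
(Q^\Lambda)^2\le\sum_\psi|\psi(x)|^{7/4}|\psi(y)|^{1/4}
\le C\sum_{z:\,N_a(z)\ge1}\sum_\psi|\hat G(y,z;\lambda)|^{1/4}
\big(|\psi(x)|^2+|\psi(z)|^2\big).
\]
Average over $\omega_a$ using (\ref{sa}), and then apply (\ref{fm}). Every
$z$ in the sum has $\|y-z\|\ge d(x,y)$, so
\[
\EE(Q^\Lambda)^2\le C\sum_{z:\,N_a(z)\ge1}\int_I
\EE|\hat G(y,z;\lambda)|^{1/4}\,d\lambda\le Ce^{-c\,d(x,y)^{\zeta_0}} .
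\]
As $\Lambda$ increases to $\Z^4$ the spectral measures converge weakly, and
the total variation on an open set is lower semicontinuous. Fatou's lemma
gives (\ref{dl}) with $\zeta=\zeta_0/2$.
\end{proof}

\section{Conclusion}

At every disorder strength, a strong enough Coulomb repulsion localizes two
electrons throughout the window $r_L<r_s<r_L^{4/3}$. This criterion therefore
cannot hold for all $U$. Given one-electron localization, the whole spectrum
is localized at large $U$, and for every $U\ge1$ the Green function decays
once the electrons are more than a constant times $U^{1/3}$ apart. The proof
also gives decay of the Green function for the 2D Anderson model in any
nonzero static field, at any disorder.

The results have limits. The decay obtained is stretched exponential, the
threshold $U_*$ is not explicit, and the full spectrum is covered only under
(L). The theorems do not decide whether a close pair is localized when $U$ is
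comparable to the hopping, which includes the simulations of \cite{sh2}. They
show that a metallic phase of the pair, if one exists, must disappear again
as the repulsion grows.

\end{document}
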